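\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cort}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:enum}}
\theoremstyle{definition}
\newtheorem{exm}{Example}[section]

\begin{document}

\title{Enumerating minor-excluded quasi-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the connected, locally finite, quasi-transitive graphs of
any proper minor-closed class can be effectively enumerated, each one
exactly once up to isomorphism. The graphs are described by finite
objects called gluing schemes. From these descriptions one can decide
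isomorphism, vertex-transitivity, the property of being a Cayley graph,
and the presence of a given minor. We also show that these graphs are
local-to-global rigid, and that a solution of the word problem suffices
to decide whether the Cayley graph of a finite presentation has a given
minor.

\medskip \noindent \textbf{Keywords:} vertex-transitive, Cayley graph,
planar graph, graph minor, effective enumeration, gluing scheme
\end{abstract}

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

There are uncountably many Cayley graphs of finitely generated groups
\cite{Grigorchuk}, so they can only be listed under some restriction.
The classical restriction is planarity. Maschke \cite{Maschke} dealt with
finite groups, and Fleischner and Imrich \cite{FI} with finite
vertex-transitive graphs. Renault enumerated the Cayley graphs of given
degree that can be drawn in the plane without accumulation of vertices
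\cite{Renault}, and then the vertex-transitive graphs with this property
\cite{RenaultVT}. For Cayley graphs, the condition on accumulation was
removed by Georgakopoulos in degree three \cite{Cubic}, and by
Georgakopoulos and Hamann in general \cite{GH1,GH2}.

The theorem of Georgakopoulos and Hamann is the closest earlier result.
It applies to graphs that are both planar and Cayley, and its list may
contain the same graph many times. In this paper we remove these three
limitations. Here \emph{locally finite} only means that all degrees are
finite. We prove the following (p.~\pageref{thm:enum}):

\begin{mainthm}[Enumeration]
Given a finite non-empty set $\cH$ of finite graphs, one can effectively
enumerate the connected, locally finite, quasi-transitive graphs with no
minor in $\cH$, in such a way that each isomorphism class appears exactly
once. The same holds for the vertex-transitive graphs among them, for the
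Cayley graphs (each with a finite presentation), and for the
vertex-transitive graphs that are not Cayley graphs, with or without a
prescribed degree.
\end{mainthm}

By the Graph Minor Theorem \cite{RS20}, this covers every minor-closed
class except the class of all graphs, for which no enumeration exists. To
our knowledge, the statement is new already for planar vertex-transitive
graphs, even if repetitions are allowed.

Our starting point is the structure theorem of Esperet, Giocanti and
Legrand-Duchesne \cite{EGL}, together with a theorem of MacManus
\cite{MacManus} on the groups that occur. They lead to a finite
description of each graph. Two further results are needed to sort these
descriptions. The first is that each of our graphs covers every connected
graph with the same balls of some radius, and that such a radius can be
computed (Theorem~\ref{thm:rigid}). The existence of such a radius was
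known for one-ended planar vertex-transitive graphs \cite{Covers} and for
quasi-trees \cite{ST}. The second is an algorithm that tests the infinite
graph for a given minor (Theorem~\ref{thm:minor}). As an application, we
extend the decision procedure for presentations of \cite{Renault} to
every excluded minor (Corollary~\ref{cor:wp}).

\tableofcontents

\section{Definitions}

Graphs are simple and undirected, and may be finite. The Cayley graph of
a presentation is taken without labels, loops or multiple edges. We write
$N_r(X)$ for the set of vertices at distance at most $r$ from $X$. The
\emph{ball} $B(x,r)$ is the subgraph induced on $N_r(x)$, and isomorphisms
of balls must respect the centers. A graph is \emph{quasi-transitive} if
its automorphism group has finitely many orbits of vertices.

A \emph{model} of a finite graph $H$ in $\Gamma$ consists of disjoint
finite connected \emph{branch sets}, one for each vertex of $H$, and of an
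edge between the corresponding branch sets for each edge of $H$. If a
model exists, $H$ is a \emph{minor} of $\Gamma$. A graph is
\emph{$\cH$-free} if it has no minor in $\cH$. We denote by $\cQ$ the class
of connected, locally finite, quasi-transitive graphs that exclude some
finite graph as a minor.

A \emph{tree-decomposition} of $\Gamma$ is a tree $T$ with a \emph{bag}
$V_t\subset V(\Gamma)$ for each node $t$, such that each edge of $\Gamma$
lies in a bag and each set $T_v=\{t: v\in V_t\}$ is a non-empty subtree.
The \emph{adhesion set} of an edge $e=tt'$ is $V_e=V_t\cap V_{t'}$. The two
components of $T-e$ split $V(\Gamma)\setminus V_e$ into the two
\emph{sides} of $e$, and no edge of $\Gamma$ joins these sides. The edge
$e$ is \emph{tight} if each side contains a component of $\Gamma-V_e$
adjacent to all vertices of $V_e$. The \emph{torso} of $t$ is obtained
from $\Gamma[V_t]$ by turning each adhesion set at $t$ into a clique. The
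decomposition is \emph{invariant} if $\Aut(\Gamma)$ acts on $T$ with
$gV_t=V_{gt}$.

A \emph{covering} is a graph homomorphism that maps the neighbors of each
vertex bijectively onto the neighbors of its image. A connected graph is
\emph{$k$-simply connected} if filling its cycles of length at most $k$
with discs makes it simply connected. This holds for the Cayley graph of
a presentation whose relators have length at most $k$.

A connected graph $\Gamma$ is \emph{$R$-rigid} if it has the following
property. Let $\Delta$ be a connected graph in which each ball of radius
$R$ is isomorphic to a ball of radius $R$ of $\Gamma$, and let
$x\in\Gamma$ and $y\in\Delta$ satisfy $B(x,R)\cong B(y,R)$. Then some
covering $\Gamma\to\Delta$ sends $x$ to $y$. This is a rooted form of the
local-to-global rigidity of Benjamini and Georgakopoulos \cite{Covers,ST}.
An $R$-rigid graph is also $(R+1)$-rigid.

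\begin{lem}[Rigid graphs]\label{lem:rigid}
Let $\Gamma$ and $\Gamma'$ be locally finite, quasi-transitive and
$R$-rigid.
\begin{enumerate}
\item Two vertices of $\Gamma$ are in the same orbit if and only if their
balls of radius $R$ are isomorphic.
\item $\Gamma\cong\Gamma'$ if and only if they have the same balls of
radius $R$ up to isomorphism.
\item Suppose that $\Gamma$ is vertex-transitive, that $\Delta$ is
$R$-simply connected, and that all balls of radius $R$ in $\Gamma$ and
$\Delta$ are isomorphic. Then $\Delta\cong\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
A covering $f$ maps $N_n(x)$ onto $N_n(f(x))$. Suppose that $f$ goes from
$\Gamma$ to itself. Then $|N_n(f^j(x))|$ is non-increasing in $j$. Choose
$j<j'$ with $f^j(x)$ and $f^{j'}(x)$ in the same orbit. It follows that
$f$ is injective on every ball around $f^j(x)$, so $f$ is an automorphism.
This proves (1). In (2) there are coverings in both directions. Their
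composite is an automorphism, so they are isomorphisms. In (3) there is a
covering $\Gamma\to\Delta$, which by counting is injective on balls of
radius $R$. Cycles of length at most $R$ therefore lift to cycles, and
the covering is trivial.
\end{proof}

\section{Properties of the minor-excluded graphs}

We begin with the known results that we use.

\begin{thm}[Structure {\cite[Theorem 4.1]{EGL}}]\label{thm:EGL}
Every $\Gamma\in\cQ$ has an invariant tree-decomposition in which the
adhesion sets have bounded size, all edges are tight, and every torso is
either finite, or $3$-connected and planar.
\end{thm}

In a locally finite graph, a vertex lies in the separator of only
finitely many tight separations of a given order
\cite[Corollary 4.3]{TW}. The edges of $T$ that induce a given separation
all lie on the finite path from $T_u$ to $T_v$, for $u$ and $v$ on opposite
sides. Hence, in Theorem~\ref{thm:EGL}, every $T_v$ is finite and the
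torsos are locally finite. It follows that $\Aut(\Gamma)$ has finitely
many orbits on $T$, and that the stabilizer of $t$ has finitely many
orbits on $V_t$.

\begin{thm}[Planar graphs]\label{thm:planar}
Let $\Lambda$ be locally finite, $3$-connected and planar.
\begin{enumerate}
\item An automorphism of $\Lambda$ that fixes a vertex and each of its
neighbors is the identity. This follows from Whitney's unique embedding
theorem, extended to infinite graphs in \cite{Imrich}.
\item If $\Lambda$ is quasi-transitive and one-ended, it has a locally
finite drawing in the Euclidean or hyperbolic plane on which
$\Aut(\Lambda)$ acts by isometries of that plane \cite{Babai}.
\end{enumerate}
\end{thm}

A \emph{surface group} is the fundamental group of a closed orientable
surface of positive genus. A \emph{basic group} is a free product of
finitely many (possibly no) surface groups and copies of $\Z$. Let $\cK$ be
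the class of groups that have a basic subgroup of finite index. Every
graph in $\cQ$ is quasi-isometric to a planar graph
\cite[Theorem 1.3]{EG}, and every finitely generated group quasi-isometric
to a planar graph is in $\cK$ \cite{MacManus}. With the \v Svarc--Milnor
lemma, this gives:

\begin{thm}[Groups]\label{thm:groups}
A group acting on a graph of $\cQ$ with finite vertex stabilizers and
finitely many orbits of vertices belongs to $\cK$.
\end{thm}

\begin{lem}[Presentations]\label{lem:pres}
The finite presentations of groups in $\cK$ are recursively enumerable.
From such a presentation one can compute a basic subgroup of finite index
and solve the word problem.
\end{lem}

\begin{proof}
List the subgroups of finite index by their coset tables, and present
them by the Reidemeister--Schreier method. Search in parallel for Tietze
transformations leading to the standard presentation of a basic group.
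The search stops exactly for groups in $\cK$. The word problem is
uniformly solvable in basic groups, and the coset table extends the
solution to the whole group.
\end{proof}

The automorphism group of a graph in $\cQ$ may have infinite vertex
stabilizers. We modify the decomposition to control them.

\begin{lem}[Stiff decomposition]\label{lem:stiff}
Let $\Gamma\in\cQ$ and $G=\Aut(\Gamma)$. There is an invariant
tree-decomposition with finite non-empty adhesion sets and finite
subtrees $T_v$, such that $G$ acts on $T$ with finitely many orbits and
without inversions, and:
\begin{enumerate}
\item[(a)] an automorphism that fixes $V_e$ pointwise fixes $e$;
\item[(b)] each bag $V_t$ has a finite subset whose pointwise stabilizer in
$G$ fixes $V_t$ pointwise;
\item[(c)] the permutation group induced on $V_t$ by the stabilizer of $t$
belongs to $\cK$, and has finite point stabilizers and finitely many
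orbits.
\end{enumerate}
\end{lem}

\begin{proof}
Start from Theorem~\ref{thm:EGL}, and call a node finite or infinite
according to its bag. Replace each edge $e$ of $T$ by a path of length $4$
whose new nodes have the bag $V_e$. Then, for each infinite node, merge
those of its neighbors that have equal bags. Now $G$ preserves both color
classes of $T$, so it inverts no edge. No two infinite nodes are adjacent,
distinct edges at an infinite node have distinct adhesion sets, and all
sides are non-empty. Let $\kappa$ bound the size of the adhesion sets.

For a finite node $s$, take the component of $s$ in the forest of finite
nodes and add the adjacent infinite nodes as leaves. Call this subtree
$T(s)$, and let $U_s$ be the union of its bags. For an integer $\rho$, put
\[
V'_s=N_\rho(V_s)\cap U_s \quad\text{for $s$ finite},\qquad
V'_t=V_t\quad\text{for $t$ infinite}.
\]
If $v\in V'_s\setminus V_s$, the path from $s$ to $T_v$ lies in $T(s)$. Each
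of its inner nodes $u$ is finite, with $U_u=U_s$ and
$d(v,V_u)\le d(v,V_s)$, so $v\in V'_u$. Hence the new bags form an
invariant tree-decomposition. Its adhesion sets $V'_e\supset V_e$ are
finite, and each vertex is in finitely many bags.

We show that (a) holds for a given edge $e$ when $\rho$ is large. As there
are finitely many orbits of edges, one $\rho$ then works for all. Let $g$
fix $V'_e$ pointwise. Suppose first that $e=ss'$ has two finite ends. Each
component of $T(s)-e$ either contains an infinite node or is a whole
component of $T-e$. So $U_s$ contains vertices $u,v$ on opposite sides of
$e$ in the old decomposition, and they lie in $V'_e$ for large $\rho$. Then
$g$ fixes the path from $T_u$ to $T_v$, which contains $e$. Suppose next
that $e$ has an infinite end $t$. For large $\rho$ we have
$|V'_e|>\kappa$, so $t$ is the only node whose old bag contains $V'_e$.
Thus $g$ fixes $t$ and $V_e$, and therefore fixes $e$.

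Properties (b) and (c) are clear for finite nodes. For an infinite node
$t$, take a finite subset of $V_t$ that has more than $\kappa$ elements and
contains a vertex with all its neighbors in the original torso. An
automorphism fixing this subset pointwise fixes $t$. It then fixes $V_t$
pointwise by Theorem~\ref{thm:planar}(1). The same statement shows that
the induced group has finite point stabilizers. Theorem~\ref{thm:groups},
applied to the torso, completes the proof of (c).
\end{proof}

\section{Gluing schemes}

\subsection{Definitions and properties}

The following notion is a finite encoding of tree amalgamations, in the
spirit of \cite{Mohar,HLMR}. A \emph{gluing scheme} $S$ consists of:
\begin{itemize}
\item finitely many \emph{pieces} $(A_i,P_i)$, where the group $A_i\in\cK$
acts on the non-empty, possibly disconnected graph $P_i$, with finite
vertex stabilizers and finitely many orbits of vertices and of edges;
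\item finitely many \emph{ports}, where a port $p$ belongs to a piece
$i(p)$ and carries a non-empty tuple $x_p$ of distinct vertices of
$P_{i(p)}$, together with a finite subgroup $C_p\le A_{i(p)}$ that permutes
the entries of $x_p$;
\item an involution $\sigma$ of the ports, such that $x_p$ and
$x_{\sigma p}$ have the same length, and $C_p$ and $C_{\sigma p}$ induce the
same group of permutations of the indices.
\end{itemize}
We require that the pairs $\{i(p),i(\sigma p)\}$ connect the set of pieces.
A piece is encoded by a presentation of $A_i$, a list of finite subgroups
whose coset spaces are the vertex orbits, and one edge from each orbit.
By Lemma~\ref{lem:pres}, the schemes are recursively enumerable.

An \emph{assembly} of $S$ is a tree $T$ with the following data. Each node
$t$ has a type $i(t)$. Each oriented edge $e$ leaving $t$ has a port $p(e)$
of the piece $i(t)$ and an element $a(e)\in A_{i(t)}$. The reverse edge
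$\bar e$ has the port $\sigma p(e)$. Finally,
$e\mapsto(p(e),a(e)C_{p(e)})$ is a bijection from the edges leaving $t$ to
the pairs $(p,aC_p)$ with $i(p)=i(t)$ and $a\in A_{i(t)}$. An assembly can
be built outwards from a node of any type.

The graph of an assembly is formed from a copy $P_t$ of $P_{i(t)}$ for each
node $t$. For each edge $e$ from $t$ to $t'$, we identify the tuple
$a(e)x_{p(e)}$ of $P_t$ with the tuple $a(\bar e)x_{p(\bar e)}$ of $P_{t'}$,
and we merge parallel edges. The vertex sets $V_t$ of the copies form a
tree-decomposition, whose adhesion sets are the identified tuples.

\begin{lem}[Homogeneity]\label{lem:homog}
Let $t,t'$ be nodes of type $i$ in two assemblies of $S$, and let
$a\in A_i$. The map $a:P_t\to P_{t'}$ extends to an isomorphism of the two
graphs with their tree-decompositions. It sends the edge $(p,bC_p)$ at $t$
to the edge $(p,abC_p)$ at $t'$.
\end{lem}

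\begin{proof}
Match an edge $e$ leaving $t$ with the edge $e'$ leaving $t'$ that has the
same port $p$ and satisfies $a\,a(e)=a(e')c$ for some $c\in C_p$. Choose
$\bar c\in C_{\sigma p}$ that permutes the indices as $c$ does. Map the copy
at the head of $e$ to the copy at the head of $e'$ by
$a(\bar e')\,\bar c\,a(\bar e)^{-1}$. This agrees with $a$ on the adhesion
set and matches $\bar e$ with $\bar e'$. Continue by induction on the
distance from $t$.
\end{proof}

So $S$ defines a quasi-transitive graph $\Gamma(S)$. We call $S$
\emph{valid} if each vertex lies in finitely many bags, each $P_t$ is an
induced subgraph, and $\Gamma(S)$ is connected.

Validity is semi-decidable. Indeed, fix a node of each type $i$, and in its
bag a vertex of each $A_i$-orbit. By Lemma~\ref{lem:homog}, the first two
conditions need only be checked at these vertices. For the third, it is
enough to find paths connecting these vertices and their images under the
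generators of the $A_i$.

If $S$ is valid, then $\Gamma(S)$ is locally finite. We can compute any of
its balls together with the traces of the bags, and we know a finite set
of vertices that meets every orbit.

\begin{exm}
Take a single piece, the square grid with the translation group
$(2\Z)^2$. Take a single port $p=\sigma p$, where $x_p$ lists the corners of
a unit square and $C_p=1$. Each vertex then lies in two grids. The graph
is planar of degree $6$, and has infinitely many ends. If the piece is
instead the Petersen graph with its full group, $x_p$ is one vertex and
$C_p$ is its stabilizer, we obtain a non-planar vertex-transitive graph
with no $K_6$ minor.
\end{exm}

\subsection{Characterization}

\begin{thm}[Existence]\label{thm:exist}
Every $\Gamma\in\cQ$, with the decomposition of Lemma~\ref{lem:stiff}, is
the graph of an assembly of a valid scheme.
\end{thm}

\begin{proof}
Let $G=\Aut(\Gamma)$ and choose a node $t_i$ in each orbit. Let
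$P_i=\Gamma[V_{t_i}]$, and let $A_i$ be the permutation group in (c). By
(a), $A_i$ acts on the edges leaving $t_i$. The stabilizers of this action
are finite, since each preserves a finite non-empty set of vertices.

The ports are the $G$-orbits of oriented edges. The involution $\sigma$ is
reversal, and has no fixed point. Choose in each port $p$ an edge $e_p$
leaving some $t_i$, and let $C_p$ be its stabilizer in $A_i$. Select one
port $p$ in each pair $\{p,\sigma p\}$. Choose $g_p\in G$ with
$g_pe_{\sigma p}=\bar e_p$, let $x_{\sigma p}$ list the adhesion set of
$e_{\sigma p}$, and put $x_p=g_px_{\sigma p}$. Both $C_p$ and $C_{\sigma p}$
permute the indices as the stabilizer of $e_p$ in $G$ permutes the entries
of $x_p$. So we have a scheme.

For each node $t$ choose $g_t\in G$ with $g_tt_{i(t)}=t$, and use it to
identify $P_{i(t)}$ with $\Gamma[V_t]$. Let $e$ be an edge from $t$ to $t'$
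in a selected port $p$, and write $e=he_p$ with $h\in G$. Let $a(e)$ and
$a(\bar e)$ be the permutations induced by $g_t^{-1}h$ and
$g_{t'}^{-1}hg_p$. This makes $T$ an assembly, in which both tuples glued
along $e$ correspond to $hx_p$. Since each $T_v$ is connected, the graph of
this assembly is $\Gamma$. Validity follows from Lemma~\ref{lem:stiff}.
\end{proof}

\subsection{Rigidity}

We now give a finite certificate for the rigidity of $\Gamma(S)$. The
argument combines two ideas used by de la Salle and Tessera \cite{ST}:
continuing local isomorphisms along paths when stabilizers are finite,
and extending them along a tree-decomposition.

Let $S$ be valid and $\Gamma=\Gamma(S)$. For a vertex $v$, let $T^v$ be the
finite subtree of nodes whose bags meet $N_1(v)$. Let $Z_v$ be the union of
$N_1(v)$ and of the adhesion sets of the edges of $T^v$. A finite set
$Q_i\subset V(P_i)$ is a \emph{frame} if, at a node $t$ of type $i$, each
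adhesion set and each set $Z_v\cap V_t$ with $t\in T^v$ lies in some
translate $aQ_i$. By Lemma~\ref{lem:homog}, there are finitely many such
sets up to translation. So one can decide whether $Q_i$ is a frame, and
each finite subset of $V(P_i)$ is contained in a frame.

Given frames, we compute a finite symmetric generating set $\Sigma_i$ of
$A_i$ that contains every $a$ with $aQ_i\cap Q_i\ne\emptyset$. We compute a
finite presentation of $A_i$ on $\Sigma_i$, and a bound $\ell\ge2$ on the
length of all relators. Finally we compute a bound $r\geq 1$ on the
diameters in $\Gamma$ of all the sets
\[
Z_v,\qquad N_1(V_e),\qquad \bigcup_{|a|\le\ell}aQ_i ,
\]
where $|a|$ is the length with respect to $\Sigma_i$.

Let $R\ge r$ and $R'=R+r$. Let $X$ be a non-empty set of vertices of
$\Gamma$ of diameter at most $r$. A map $\varphi$ from $X$ to a graph
$\Delta$ is a \emph{chart} if it extends to an isomorphism
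$\Gamma[N_R(X)]\to\Delta[N_R(\varphi X)]$. In that case
$\varphi X\subset N_r(\varphi x)$ for each $x\in X$. Non-empty restrictions
of charts are charts. An isomorphism $B(x,R')\to B(y,R')$ restricts to a
chart on any set of diameter at most $r$ that contains $x$.

The frames and the number $R$ form a \emph{certificate} if:
\begin{enumerate}
\item[(C1)] every chart $\varphi:X\to\Gamma$ extends, for each $x\in X$, to
an isomorphism $B(x,R')\to B(\varphi x,R')$;
\item[(C2)] for each edge $e$ of $T$ and each $x\in V_e$, every automorphism
of $B(x,R')$ fixing $V_e$ pointwise preserves the trace of each side of $e$;
\item[(C3)] in each bag of type $i$, for $a\in A_i$, $s\in\Sigma_i$ and
$x\in aQ_i$, every automorphism of $B(x,R')$ fixing $aQ_i$ pointwise fixes
$asQ_i$ pointwise.
\end{enumerate}
By Lemma~\ref{lem:homog}, these conditions reduce to finitely many checks
on finite graphs. So the \emph{certified schemes}, that is, the valid
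schemes equipped with a certificate, are recursively enumerable.

\begin{thm}[Rigidity]\label{thm:rigid}
Every graph in $\cQ$ is the graph of a certified scheme. The graph of a
certified scheme is $R'$-rigid.
\end{thm}

\begin{proof}
For the first statement, take the scheme of Theorem~\ref{thm:exist}, with
frames that contain the finite sets of Lemma~\ref{lem:stiff}(b). This fixes
$r$. By K\"onig's lemma, a map $X\to\Gamma$ that is a chart for every $R$
extends to an automorphism. Up to automorphisms of the source and of the
target, only finitely many maps can be charts. So for large $R$, every
chart into $\Gamma$ extends to an automorphism, which gives (C1).

In (C3), the automorphism of the ball is a chart on $aQ_i\cup asQ_i$. It
therefore agrees there with an automorphism of $\Gamma$, and (b) applies.
In (C2), it agrees on $N_1(V_e)$ with an automorphism of $\Gamma$, which
preserves the sides by (a). Each vertex of the ball outside $V_e$ is joined
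to $N_1(V_e)\setminus V_e$ by a path in the ball that avoids $V_e$, so (C2)
follows.

\medskip
For the second statement, let $\Delta$ be a connected graph whose balls of
radius $R'$ all occur in $\Gamma$. From now on, charts take their values in
$\Delta$.

\emph{Step 1: extension.} Let $\varphi:X\to\Delta$ be a chart and let
$x\in X$. Choose an isomorphism $c$ from $B(\varphi x,R')$ to a ball of
$\Gamma$. Then $c\varphi$ is a chart into $\Gamma$. We apply (C1) and
compose with $c^{-1}$, and find that $\varphi$ extends to an isomorphism
$B(x,R')\to B(\varphi x,R')$. In particular, $\varphi$ extends to a chart
on any larger set of diameter at most $r$.

\emph{Step 2: splicing.} Let $X\supset V_e$ have diameter at most $r$. For
$j=1,2$, let $X_j$ consist of $V_e$ and of the vertices of $X$ on the $j$-th
side of $e$. We claim that a map $\varphi$ on $X$ is a chart if it is one on
$X_1$ and on $X_2$. Extend these two charts to isomorphisms $\Phi_1,\Phi_2$
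on $B(x,R')$, where $x\in V_e$. By (C2), $h=\Phi_1^{-1}\Phi_2$ preserves the
sides. Hence the map $h'$ that equals $h$ on the second side and the
identity elsewhere is an automorphism of the ball. As $\varphi$ is a
restriction of $\Phi_1h'$, the claim holds.

\emph{Step 3: filling a bag.} Consider a bag $V_t$ with its group $A$,
frame $Q$ and generating set $\Sigma$. We claim that a chart on a subset of
$aQ$ extends to a map on $V_t$ that is a chart on every translate of $Q$.

By Step 1, we may assume that the chart is defined on all of $aQ$. For
$b\in A$ and $s\in\Sigma$, Step 1 extends any chart on $bQ$ to a chart on
$bQ\cup bsQ$. This extension is unique: given two, extend them to
isomorphisms $\Phi_1,\Phi_2$ on a ball centered in $bQ$, and apply (C3) to
$\Phi_1^{-1}\Phi_2$. Call its restriction to $bsQ$ the \emph{transport} of
the chart along $s$.

By uniqueness, the successive transports along a word of length at most
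$\ell$ are restrictions of one chart on the union of the translates
visited. So transport along a relator, or along $ss^{-1}$, is the identity.
Transporting the initial chart along any word for $a^{-1}b$ therefore gives
a well-defined chart $\varphi_b$ on $bQ$. If $bQ$ meets $b'Q$, then
$b^{-1}b'\in\Sigma$, so $\varphi_b$ and $\varphi_{b'}$ agree on the overlap.
The translates cover $V_t$, which proves the claim.

\emph{Step 4: the covering.} Suppose that $B(x,R')\cong B(y,R')$, so that
$x\mapsto y$ is a chart. Extend it by Step 3 to a bag containing $x$. The
result is a chart on each adhesion set of that bag, so Step 3 extends it
to the neighboring bags, and so on. Each new bag meets the earlier ones
exactly in one adhesion set. We thus obtain a map $f$ on $V(\Gamma)$.

Fix a vertex $v$. By the definition of a frame, $f$ is a chart on
$Z_v\cap V_t$ for each $t\in T^v$. We build $T^v$ one leaf at a time and apply
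Step 2 each time. This shows that $f$ is a chart on $Z_v$, and hence on
$N_1(v)$. Therefore $f$ is a covering.
\end{proof}

\section{Minors}

If $H$ is a minor of $\Gamma(S)$, a search will find it. The difficulty is
to certify that it is not. We use the folios of Robertson and Seymour
\cite{RS13}.

A \emph{rooted graph} is a graph with a finite tuple of vertices, its
\emph{roots}. In a model of one rooted graph in another, the branch set of
the $j$-th root must contain the $j$-th root. Given an integer $\delta$, the
\emph{folio} of a rooted graph is the set of isomorphism types of its
rooted minors with at most $\delta$ edges and at most $\delta$ non-root
vertices. This set is finite, so it equals the folio of some finite
subgraph.

\begin{lem}[Replacement]\label{lem:replace}
Let $\Lambda$ be obtained by gluing graphs $\Lambda_j$ along their distinct
roots to a rooted graph $\Lambda_0$, and give $\Lambda$ the roots of
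$\Lambda_0$. If each $\Lambda_j$ is replaced by a graph with distinct roots
whose folio contains that of $\Lambda_j$, then the folio of the new graph
contains that of $\Lambda$.
\end{lem}

\begin{proof}
Models are finite, so it suffices to replace a single $\Lambda_j$. Take a
model of a member of the folio of $\Lambda$. Consider the components of the
traces of its branch sets on $\Lambda_j$, the unused roots of $\Lambda_j$ as
singletons, and the edges of the model that lie in $\Lambda_j$. A component
that contains no root of $\Lambda_j$ is a whole non-root branch set. So
these data form a model of a member of the folio of $\Lambda_j$. Substitute
a model of this member in the replacing graph, and discard the branch sets
of the unused roots.
\end{proof}

A \emph{folio procedure} for a class of finitely described rooted graphs is
an algorithm that takes such a graph and $\delta$ as input. It either returns
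the correct folio or runs forever, and it must return if the graph excludes
some minor. A locally finite graph is \emph{$F$-periodic} if the group $F$
acts on it, freely on the vertices and with finitely many orbits. It is
described by its vertex set $F\times\{1,\dots,\nu\}$ and by one edge from
each orbit.

\subsection{One-ended case}

In this subsection, $F$ is a surface group and $\Lambda$ is a connected
rooted $F$-periodic graph. Finite subgraphs bound its folio from below. We
construct upper bounds, and show that one of them is exact.

A \emph{diagram} $J$ is a bipartite multigraph whose vertices are
\emph{pins} and \emph{hubs}. The edges at a hub of degree $m$ are numbered
$1,\dots,m$, and the hub has a \emph{label}, which is a finite graph with
$m$ distinct roots. The graph $\Lambda(J)$ is formed from the pins and from
a copy of the label of each hub. The $j$-th root of each copy is identified
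with the pin at the end of the $j$-th edge, and loops and repeated edges
are removed. The diagram is \emph{plane} if it is drawn in the plane so
that the edges at each hub are numbered counterclockwise.

A \emph{plan} of $\Lambda$ is a connected plane diagram $J$, without
multiple edges and with hubs of degree at most $3$, such that:
\begin{itemize}
\item $J$ is the lift to the universal cover of a finite diagram drawn on a
closed oriented surface with fundamental group $F$;
\item $\Lambda(J)$ is $F$-equivariantly identified with $\Lambda$.
\end{itemize}
The plans of $\Lambda$ are recursively enumerable. A plan is given by a
finite diagram on a triangulated surface, an isomorphism between two
finitely presented groups, and the identification on representatives of
the orbits.

A \emph{core} is a finite connected set $K$ of vertices of $J$ such that
$K$ contains a hub, all neighbors of $K$ outside $K$ are pins, and the
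labels of the hubs in $K$ contain all roots of $\Lambda$. Contract $K$ to a
single hub $h_0$, and keep one edge to each neighbor. Label $h_0$ with the
union of the labels in $K$, rooted at these neighbors in counterclockwise
order. This gives a plane diagram $J_K$ with $\Lambda(J_K)=\Lambda$.

A \emph{pattern} is a finite plane diagram $J'$ with a distinguished hub
labeled like $h_0$, whose other hubs have labels that occur in $J$. The
graph $\Lambda(J')$ inherits the roots of $\Lambda$ from the distinguished
hub. Let $U(J,K)$ be the union of the folios of $\Lambda(J')$ over all
patterns $J'$.

\begin{lem}[Upper bound]\label{lem:upper}
The set $U(J,K)$ is computable and contains the folio of $\Lambda$.
\end{lem}

\begin{proof}
Each finite subgraph of $\Lambda$ lies in $\Lambda(J')$ for some pattern
$J'\subset J_K$. This gives the inclusion.

Now consider a pattern with a model of a member of its folio. Mark the
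distinguished hub. For each edge of the model, mark a hub whose label
supplies it. Mark also each hub whose label has a whole branch set among
its non-root vertices. At most $2\delta+1$ hubs are marked.

An unmarked hub $h$ has at most three pins, so at most one branch set
contains two or more of them. If there is such a branch set, merge its
pins at $h$ by contracting their edges to $h$, and delete the other edges of
$h$. Otherwise delete $h$. In both cases we discard the label of $h$. The
diagram stays plane, the branch sets stay connected and non-empty, and the
edges of the model survive. Once no unmarked hub is left, delete the
isolated pins that are not branch sets. So it suffices to examine the
patterns with at most $2\delta+1$ hubs and at most $\delta$ isolated pins.
There are finitely many of them, since $J$ has finitely many labels.
\end{proof}

A hub is \emph{passable} if any two roots of its label are joined, within
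the label, by a path through no other root. A hub $h$ of degree $m$ is
\emph{linked} if the diagram minus $h$ contains $m$ disjoint rays starting
at the neighbors of $h$. We use Menger's theorem for rays \cite{Halin}: in a
locally finite graph, there are $m$ disjoint rays starting in a finite set
$Z$, unless fewer than $m$ vertices meet all rays starting in $Z$.

\begin{lem}[Good plan]\label{lem:plan}
If $\Lambda$ excludes a minor, then it has a plan $J$ whose hubs are all
passable and linked, and a core $K$ such that $h_0$ is linked in $J_K$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:EGL} to $\Lambda$. If all bags were finite, the
torsion-free group $F$ would act freely on $T$, and would be free. So some
bag $V_t$ is infinite. As $\Lambda$ is one-ended, no edge of $T$ has two
infinite sides. Hence $t$ is unique, and all components of $\Lambda-V_t$
are finite. The torso $\Theta$ of $t$ is $3$-connected, planar and
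$F$-periodic, and is therefore one-ended. Draw it as in
Theorem~\ref{thm:planar}(2). The group $F$ is discrete and torsion-free, so
it acts freely on the plane. The quotient surface has fundamental group
$F$, so it is closed and orientable.

Two triangles of a simple plane graph bound discs that are nested or have
disjoint interiors. By periodicity, the discs bounded by triangles of
$\Theta$ contain boundedly many vertices, so each lies in a maximal one.
Let $W$ be the set of vertices of $\Theta$ that are interior to no such
disc. Each component of $\Theta-W$ lies inside a maximal triangle, and has
its neighbors among the corners of this triangle. Every triangle of
$\Theta[W]$ bounds a face of $\Theta[W]$, and $\Theta[W]$ contains no $K_4$.
Adhesion sets at $t$ are cliques of $\Theta$. It follows that each component
of $\Lambda-W$ is finite, and that its neighborhood is a clique of
$\Theta[W]$.

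A \emph{bridge} is an edge of $\Lambda$ with both ends in $W$, or a
component of $\Lambda-W$ together with the edges joining it to $W$. The
pins of $J$ are the vertices of $W$. For each set $Z\subset W$ that is the
set of attachments of a bridge, create a hub adjacent to $Z$, and label it
with the union of all bridges having this set of attachments. Draw the hub
in the face $Z$, on the edge $Z$, or next to the vertex $Z$, according as
$|Z|$ is $3$, $2$ or $1$. This can be done equivariantly. All hubs are
passable, and $\Lambda(J)=\Lambda$.

The ends of any edge of $\Theta[W]$ share a hub. Indeed, either the edge
belongs to $\Lambda$, or by tightness some component of $\Lambda-V_t$ is
adjacent to both ends. Moreover, if we omit the vertices outside $W$ from a
path or ray of $\Theta$, we get a path or ray of $\Theta[W]$. So $J$ is
connected, and it is a plan.

Let $h$ be a hub with neighborhood $Z$. As $\Theta$ is $3$-connected, there
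are $|Z|$ disjoint rays starting in $Z$, and we may take them in
$\Theta[W]$. None of their edges has both ends in $Z$, so each of these
edges can be routed through a hub other than $h$. No hub is used by two
rays, because it has at most three pins. Hence $h$ is linked.

Finally, choose a core $K$ whose neighborhood $Z$ is as small as possible.
Consider the graph on the pins outside $K$ in which two pins are adjacent
if they share a hub outside $K$. Suppose that a finite set $Y$ meets all its
rays starting in $Z$. Then the component of $J-Y$ that contains $K$ is
finite. It is a core with neighborhood inside $Y$, so $|Y|\ge|Z|$. Thus there
are $|Z|$ disjoint rays starting in $Z$. As before, they give disjoint rays
of $J-K$.
\end{proof}

The next lemma is an elementary variant of the routing results of
\cite{RS7}.

\begin{lem}[Routing]\label{lem:route}
For $J$ and $K$ as in Lemma~\ref{lem:plan}, the folio of $\Lambda$ equals
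$U(J,K)$.
\end{lem}

\begin{proof}
Let $J'$ be a pattern. We shall assign to its hubs $h$ distinct hubs
$\hat h$ of $J_K$ with the same labels, the distinguished hub going to
$h_0$. We shall assign to its pins $v$ disjoint connected subgraphs $M_v$ of
$J_K$, each containing a pin and avoiding all the $\hat h$. We require that
$M_v$ contain the $j$-th neighbor of $\hat h$ whenever the $j$-th edge of $h$
leads to $v$. Since hubs are passable, the $M_v$ then give disjoint connected
subgraphs of $\Lambda$. Contracting these shows that $\Lambda(J')$ is a
rooted minor of $\Lambda$, which proves the lemma.

\emph{The mesh.} Give the quotient surface a flat or hyperbolic metric. For
each point $\xi$ of the plane, choose a nearest pin $[\xi]$. As $J$ is
connected and periodic, there is a constant $c$ such that:
\begin{itemize}
\item every edge has diameter at most $c$;
\item every label occurs within distance $c$ of every point;
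\item every curve from $\xi$ to $\xi'$ has a \emph{shadow}, that is, a walk
in $J$ from $[\xi]$ to $[\xi']$ which, suitably parametrized, stays within
distance $c$ of the curve at all times.
\end{itemize}
Identify the plane with $\mathbb{R}^2$ by an exponential map. Euclidean
distances are no larger than the original ones, so these properties
persist. By scaling and translating, we can replace $c$ by any
$\varepsilon>0$. We can also arrange that $h_0$, its edges, and the bounded
region where $J_K$ differs from $J$ lie within $\varepsilon$ of a prescribed
point.

\emph{The drawing.} Draw $J'$ in $\mathbb{R}^2$ so that its hubs are the
centers of disjoint discs of radius $6$, each of which meets the drawing
only in radial segments, one for each edge. Let $k=(k_h)$ be a family of
residues modulo the degrees of the hubs. Define a drawing $D_k$ by twisting
the segments between radii $5$ and $6$, so that the $j$-th edge of $h$
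continues inwards along the segment numbered $j+k_h$. In $D_k$, let $X_v$
consist of the pin $v$ and its edges, stopped at distance $1$ from the hubs.

There are finitely many families $k$. So we can take $\varepsilon$ very
small compared with the distances between the sets $X_v$ in each $D_k$, with
the distances between distinct segments outside radius $1$, and with the
inverses of the degrees. Place $h_0$ within $\varepsilon$ of the
distinguished hub, and choose each other $\hat h$ within $\varepsilon$ of $h$.

\emph{Around a hub.} Let $h$ have degree $m$, and measure radii from $h$.
Consider three families, each made of $m$ disjoint connected subgraphs of
$J_K-\hat h$:
\begin{itemize}
\item the rays that link $\hat h$, stopped at their first vertex of radius
at least $2$;
\item the shadows of $m$ evenly spaced circles with radii between $5/4$ and
$7/4$;
\item paths $R_1,\dots,R_m$ obtained by erasing loops from the shadows of
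the segments between radii $1$ and $4$. Call their outer ends
$y_1,\dots,y_m$.
\end{itemize}
Each member of the second family meets each member of the other two. A set
of fewer than $m$ vertices misses a member of each family. By Menger's
theorem, the union of the three families contains disjoint paths
$L_1,\dots,L_m$, where $L_j$ joins the $j$-th neighbor of $\hat h$ to
$y_{\pi(j)}$ for some permutation $\pi$.

Beyond radius $5/2$, this union consists of parts of pendant tails of the
paths $R_j$. So the part of $L_j$ beyond that radius lies on $R_{\pi(j)}$.
Extend the $L_j$ to $\hat h$, and stop them when they first reach radius $3$.
They are then arcs from $\hat h$ to a circle, disjoint except at $\hat h$.
Hence $\pi$ preserves the cyclic order, and $\pi(j)=j+k_h$ for some residue
$k_h$.

\emph{Conclusion.} Use the drawing $D_k$ given by these residues. Let $M_v$
be the union of $[v]$, of the shadows of the edges of $v$ stopped at radius
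$4$, and of the corresponding paths $L_j$. It is connected and contains the
required pins. Within radius $3$ of a hub, the $M_v$ consist of parts of the
disjoint paths $L_j$. Elsewhere, $M_v$ stays within $\varepsilon$ of $X_v$. So
the $M_v$ are disjoint and avoid the hubs $\hat h$.
\end{proof}

\begin{prop}[Surface groups]\label{prop:surface}
There is a folio procedure for connected $F$-periodic graphs, where $F$ is
trivial or a surface group.
\end{prop}

\begin{proof}
If $F$ is trivial, the graph is finite. Otherwise, search for a plan $J$, a
core $K$, and a finite subgraph that contains the roots and has folio
$U(J,K)$. Return this folio. The answer is correct by
Lemma~\ref{lem:upper}. If the graph excludes a minor, the search stops by
Lemmas~\ref{lem:plan} and~\ref{lem:route}.
\end{proof}

\subsection{General case}

We pass from the pieces to the whole graph by a fixed point argument, of
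the kind used for graph grammars \cite{CS}.

\begin{lem}[Tree step]\label{lem:tree}
Let $S$ be a valid scheme, given with basic subgroups $F_i\le A_i$ of finite
index. From folio procedures for the connected $F_i$-periodic graphs, one
obtains uniformly a folio procedure for $\Gamma(S)$ with roots in a single
bag.
\end{lem}

\begin{proof}
The group $F_i$ is torsion-free, so it acts freely on $V(P_i)$ and on each
$A_i/C_p$. Choose for each port $p$ an $F_{i(p)}$-invariant set $D_p\ni1$ of
representatives of $A_{i(p)}/C_p$. Define rooted graphs $\Gamma_p$
recursively. The graph $\Gamma_p$ is $P_{i(p)}$, rooted at $x_p$, with a copy
of $\Gamma_{\sigma q}$ glued along $ax_q$ for each port $q$ of this piece and
each $a\in D_q$, except for $(q,a)=(p,1)$. If we glue copies to $P_i$ at all
pairs $(q,a)$, we obtain $\Gamma(S)$. By Lemma~\ref{lem:homog}, we may assume
that the given roots lie in such a central copy $P_{i_0}$.

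Let $L_p^n$ be the finite rooted subgraph of $\Gamma_p$ induced by the
vertices at distance at most $n$ from its roots. Let $\Lambda_i^n$ be $P_i$
with a copy of $L^n_{\sigma q}$ glued at every pair $(q,a)$. It is an
$F_i$-periodic subgraph of $\Gamma(S)$. As for schemes, the connectedness of
a periodic graph is witnessed by finitely many paths. So it is
semi-decidable, and $\Lambda_i^n$ is connected for large $n$.

Let $\Lambda_p^n\subset\Gamma_p$ be obtained from $\Lambda^n_{i(p)}$ by
omitting the copy glued at $(p,1)$, and root it at $x_p$. As pieces are
induced subgraphs, this amounts to deleting finitely many vertices. The
folio of $\Lambda^n_p$ can therefore be read from a folio of
$\Lambda_{i(p)}^n$. We take the deleted vertices as additional roots, and
keep the minors in which they are isolated and distinct from one another
and from the other roots.

We search in parallel for an $n$ such that all $\Lambda_i^n$ are connected
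and, for every $p$, the folio of $\Lambda_p^n$ is contained in that of
$L_p^n$. Every large $n$ has this property, because $L_p^n$ then has the same
folio as $\Gamma_p$. If $\Gamma(S)$ excludes a minor, so do the
$\Lambda^n_i$, and the search stops.

Let $n$ be any value found. Let $\Gamma_p^{(j)}$ consist of the roots of
$\Gamma_p$ and of its pieces of depth less than $j$. We claim that its folio
is contained in that of $L_p^n$. This is clear for $j=0$. If it holds for $j$
and all ports, then by Lemma~\ref{lem:replace} the folio of
$\Gamma_p^{(j+1)}$ is contained in that of $\Lambda_p^n$, and hence in that of
$L_p^n$. So $\Gamma_p$ and $L_p^n$ have the same folio. By
Lemma~\ref{lem:replace} again, $\Gamma(S)$ has the same folio as
$\Lambda_{i_0}^n$, to which we apply the given procedure.
\end{proof}

\begin{prop}[Basic groups]\label{prop:basic}
There is a folio procedure for connected $F$-periodic graphs, where $F$ is
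basic.
\end{prop}

\begin{proof}
Write $F$ as the free product of surface groups $F_j$ and of infinite cyclic
groups $\langle z_k\rangle$. Let $\Lambda$ have the vertex set
$F\times\{1,\dots,\nu\}$. Let $\Omega\subset F$ be a ball of positive radius
around $1$, for the standard generators. Choose it so large that
$Q=\Omega\times\{1,\dots,\nu\}$ contains the roots and an edge from each
orbit.

Consider the Bass--Serre tree whose nodes are the elements $f\in F$ and the
cosets $fF_j$, where $f$ is joined to each $fz_k$ and to each $fF_j$. Give
these nodes the bags $fQ$ and $fF_jQ$. The nodes whose bags contain $(g,l)$
are the elements of $g\Omega$ and the cosets that meet $g\Omega$. They form a
finite subtree, because $g\Omega$ is connected in the Cayley graph of $F$.

We thus have a tree-decomposition of $\Lambda$, and it is an assembly of a
valid scheme. The pieces are $\Lambda[Q]$ with the trivial group, and
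$\Lambda[F_jQ]$ with the group $F_j$. All the groups $C_p$ are trivial. Within
the first piece, the port $Q\cap z_kQ$ is paired with its translate
$z_k^{-1}Q\cap Q$. For each $j$, a port $Q$ of the first piece is paired with
the port $Q$ of $\Lambda[F_jQ]$. Now apply Lemma~\ref{lem:tree} and
Proposition~\ref{prop:surface}.
\end{proof}

\begin{thm}[Minors]\label{thm:minor}
Given a valid scheme $S$ and a finite graph $H$, one can decide whether $H$
is a minor of $\Gamma(S)$.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:pres} and~\ref{lem:tree} and Proposition~\ref{prop:basic}
give a folio procedure for $\Gamma(S)$. Run it with no roots and
$\delta=|V(H)|+|E(H)|$, and search in parallel for a model of $H$. If there
is no model, then $\Gamma(S)$ excludes a minor and the procedure returns.
\end{proof}

\section{Enumeration and decision problems}

\begin{thm}[Decidability]\label{thm:decide}
For graphs of $\cQ$ given by certified schemes, one can decide whether two
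graphs are isomorphic, whether two vertices are in the same orbit, whether
a graph is vertex-transitive, and whether it is a Cayley graph. If it is a
Cayley graph, one can compute a finite presentation for it.
\end{thm}

\begin{proof}
Theorem~\ref{thm:rigid} provides a radius $R$ for which the graphs are
rigid, and we can list their balls of radius $R$. Lemma~\ref{lem:rigid} then
settles the first three questions. For the last one, let $\Gamma$ be
vertex-transitive of degree $d$, and let $o$ be a vertex. We run two searches
in parallel.

The first search goes through the finite presentations of groups in $\cK$.
If the relators have length at most $k$, it compares the ball of radius
$\max(R,k)$ of the Cayley graph with that of $\Gamma$. By
Lemma~\ref{lem:rigid}(3), the balls agree exactly when the graphs are
isomorphic. By Theorem~\ref{thm:groups}, this search succeeds if and only if
$\Gamma$ is a Cayley graph.

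The second search considers, for each $n$, the ways of numbering from $1$ to
$d$ the edges leaving each vertex of $N_{2n}(o)$. It succeeds if, for some
$n$, no numbering makes all the numbered balls $B(x,n)$ with $x\in N_n(o)$
isomorphic. This cannot happen for a Cayley graph. If it never happens,
K\"onig's lemma gives a numbering of $\Gamma$ in which any two numbered
balls of equal radius are isomorphic. Such isomorphisms are unique, so they
combine into automorphisms. The group preserving the numbering then acts
freely and transitively on the vertices, and $\Gamma$ is a Cayley graph.
\end{proof}

\begin{thm}[Enumeration]\label{thm:enum}
Given a finite non-empty set $\cH$ of finite graphs, one can effectively
enumerate the connected, locally finite, quasi-transitive graphs with no
minor in $\cH$, in such a way that each isomorphism class appears exactly
once. The same holds for the vertex-transitive graphs among them, for the
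Cayley graphs (each with a finite presentation), and for the
vertex-transitive graphs that are not Cayley graphs, with or without a
prescribed degree.
\end{thm}

\begin{proof}
Enumerate the certified schemes, and use Theorem~\ref{thm:minor} to keep
those whose graph is $\cH$-free. These graphs are in $\cQ$, and by
Theorem~\ref{thm:rigid} every required graph occurs. With
Theorem~\ref{thm:decide}, discard each graph that is isomorphic to an earlier
one, select the required subclass, and compute the presentations. The degree
is read from the balls of radius $1$.
\end{proof}

If we keep instead the schemes whose graph is $K_n$-minor-free for some $n$,
we obtain an enumeration of the whole class $\cQ$ without repetition. The
enumeration also tells us how far one has to look for a minor.

\begin{thm}[Locality]\label{thm:local}
From $d$, $k$ and a finite non-empty set $\cH$ of finite graphs, one can
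compute an integer $n$ with the following property. A $k$-simply connected
vertex-transitive graph of degree at most $d$ is $\cH$-free if and only if
its ball of radius $n$ is $\cH$-free.
\end{thm}

\begin{proof}
Enumerate the connected $\cH$-free vertex-transitive graphs
$\Gamma_1,\Gamma_2,\dots$ of degree at most $d$, with radii $R_j\ge k$ for
which they are rigid. An \emph{$n$-candidate} is a finite $\cH$-free graph of
maximum degree at most $d$, with a vertex $o$ such that each vertex $x$ is at
some distance $l\le n$ from $o$ and satisfies $B(x,n-l)\cong B(o,n-l)$. It
\emph{matches} $\Gamma_j$ if $R_j\le n$ and $B(o,R_j)$ is isomorphic to the
ball of that radius in $\Gamma_j$. We search for $n$ and $m$ such that each of
the finitely many $n$-candidates matches one of $\Gamma_1,\dots,\Gamma_m$.

Suppose that the search never stops. Then for each $n$, some $n$-candidate
matches no $\Gamma_j$ with $j\le n$. A subsequence of these candidates
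converges, ball by ball, to a connected $\cH$-free graph in which any two
balls of equal radius are isomorphic. This graph is vertex-transitive by
K\"onig's lemma, so it is some $\Gamma_j$. Almost all candidates of the
subsequence then match $\Gamma_j$, a contradiction.

Let $n$ be the value found, and let $\Delta$ be a graph as in the statement
whose ball of radius $n$ is $\cH$-free. This ball is an $n$-candidate, so it
matches some $\Gamma_j$. Then $\Delta\cong\Gamma_j$ by
Lemma~\ref{lem:rigid}(3), and $\Delta$ is $\cH$-free. The converse is clear.
\end{proof}

\begin{cort}[Presentations]\label{cor:wp}
Let $\cH$ be a finite non-empty set of finite graphs, each with at least two
vertices.
\begin{enumerate}
\item Given $\cH$, a finite presentation and a solution of its word problem,
one can decide whether the Cayley graph is $\cH$-free.
\item The set of finite presentations with an $\cH$-free Cayley graph is
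recursively enumerable, but not recursive.
\end{enumerate}
\end{cort}

\begin{proof}
For (1), build the ball given by Theorem~\ref{thm:local} and test it. For
(2), the groups concerned are in $\cK$ by Theorem~\ref{thm:groups}. So it
suffices to enumerate the presentations of Lemma~\ref{lem:pres} and to apply
(1). On the other hand, the Adian--Rabin construction
\cite[Chapter IV]{LS} gives a computable sequence of finite presentations
whose groups are either trivial or contain $\Z^3$, and no algorithm tells
these two cases apart. In the first case the Cayley graph is $\cH$-free. In
the second it is not, because by Kurosh's theorem no group in $\cK$ contains
$\Z^3$.
\end{proof}

Part (2) shows that the word problem cannot be dropped from part (1). For
planarity, the corollary can also be deduced from \cite{GH2}.

\addcontentsline{toc}{section}{Discussion}
\section*{Discussion}

Within minor-closed classes, the range of Theorem~\ref{thm:enum} cannot be
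enlarged. Our algorithms rest on unbounded searches, however, and we have no
explicit bound on the radius of rigidity or on the radius in
Theorem~\ref{thm:local}. A natural larger family consists of the
quasi-transitive graphs that are only quasi-isometric to a planar graph
\cite{MacManus}. Our proof does not apply to it, because
Lemma~\ref{lem:stiff}(b) relies on planar torsos. We do not know whether
these graphs can be enumerated without repetition.

\begin{thebibliography}{99}

\bibitem{Babai} L.~Babai. The growth rate of vertex-transitive planar
graphs. In \emph{Proc. 8th ACM-SIAM Symposium on Discrete Algorithms}, 1997.

\bibitem{CS} B.~Courcelle and G.~S\'enizergues. The obstructions of a
minor-closed set of graphs defined by a context-free grammar.
\emph{Discrete Math.} 182 (1998).

\bibitem{EG} L.~Esperet and U.~Giocanti. Coarse geometry of
quasi-transitive graphs beyond planarity. \emph{Electron. J. Combin.} 31
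(2024), P2.41.

\bibitem{EGL} L.~Esperet, U.~Giocanti and C.~Legrand-Duchesne. The
structure of quasi-transitive graphs avoiding a minor with applications to
the domino problem. \emph{J. Combin. Theory Ser. B} 169 (2024), 561--613.

\bibitem{FI} H.~Fleischner and W.~Imrich. Transitive planar graphs.
\emph{Math. Slovaca} 29 (1979).

\bibitem{Cubic} A.~Georgakopoulos. The planar cubic Cayley graphs.
\emph{Mem. Amer. Math. Soc.} 250 (2017), no.~1190.

\bibitem{Covers} A.~Georgakopoulos. On covers of graphs by Cayley graphs.
\emph{European J. Combin.} 64 (2017). arXiv:1504.00173.

\bibitem{GH1} A.~Georgakopoulos and M.~Hamann. The planar Cayley graphs are
effectively enumerable I: consistently planar graphs. \emph{Combinatorica}
39 (2019), 993--1019.

\bibitem{GH2} A.~Georgakopoulos and M.~Hamann. The planar Cayley graphs are
effectively enumerable II. \emph{European J. Combin.} 110 (2023), 103668.

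\bibitem{Grigorchuk} R.~I.~Grigorchuk. Degrees of growth of finitely
generated groups and the theory of invariant means. \emph{Izv. Akad. Nauk
SSSR Ser. Mat.} 48 (1984).

\bibitem{Halin} R.~Halin. A note on Menger's theorem for infinite locally
finite graphs. \emph{Abh. Math. Sem. Univ. Hamburg} 40 (1974).

\bibitem{HLMR} M.~Hamann, F.~Lehner, B.~Miraftab and T.~R\"uhmann. A
Stallings type theorem for quasi-transitive graphs. \emph{J. Combin. Theory
Ser. B} 157 (2022). arXiv:1812.06312.

\bibitem{Imrich} W.~Imrich. On Whitney's theorem on the unique
embeddability of 3-connected planar graphs. In \emph{Recent Advances in
Graph Theory}, Academia, Prague, 1975.

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp. \emph{Combinatorial Group
Theory}. Springer, 1977.

\bibitem{MacManus} J.~P.~MacManus. Accessibility, planar graphs, and
quasi-isometries. arXiv:2310.15242.

\bibitem{Maschke} H.~Maschke. The representation of finite groups,
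especially of the rotation groups of the regular bodies of three- and
four-dimensional space, by Cayley's color diagrams. \emph{Amer. J. Math.} 18
(1896).

\bibitem{Mohar} B.~Mohar. Tree amalgamation of graphs and tessellations of
the Cantor sphere. \emph{J. Combin. Theory Ser. B} 96 (2006).

\bibitem{Renault} D.~Renault. Enumerating planar locally finite Cayley
graphs. \emph{Geom. Dedicata} 112 (2005). arXiv:cs/0309017.

\bibitem{RenaultVT} D.~Renault. The vertex-transitive TLF-planar graphs.
\emph{Discrete Math.} 309 (2009). arXiv:cs/0412078.

\bibitem{RS7} N.~Robertson and P.~D.~Seymour. Graph minors VII. Disjoint
paths on a surface. \emph{J. Combin. Theory Ser. B} 45 (1988).

\bibitem{RS13} N.~Robertson and P.~D.~Seymour. Graph minors XIII. The
disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63 (1995).

\bibitem{RS20} N.~Robertson and P.~D.~Seymour. Graph minors XX. Wagner's
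conjecture. \emph{J. Combin. Theory Ser. B} 92 (2004).

\bibitem{ST} M.~de la Salle and R.~Tessera. Characterizing a
vertex-transitive graph by a large ball. \emph{J. Topol.} 12 (2019).
arXiv:1508.02247.

\bibitem{TW} C.~Thomassen and W.~Woess. Vertex-transitive graphs and
accessibility. \emph{J. Combin. Theory Ser. B} 58 (1993).

\end{thebibliography}

\end{document}
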